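\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\title{Ends of Schreier graphs of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\newcommand{\sdw}{\mathscr{S}}
\newcommand{\bs}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}

\begin{document}

\begin{abstract}
Let $G$ be hyperbolic relative to virtually nilpotent subgroups and let $H$ be a relatively quasi-convex subgroup. When the nilpotency class is at most $2$, we give an algorithm which computes the number of ends of a Schreier graph of $(G,H)$, and the homeomorphism type of its space of ends. In class $3$, no such algorithm exists. Both results follow from an exact criterion, valid for all virtually polycyclic peripheral subgroups.
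\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J.~Stallings \cite{Sta71}, the ends of a finitely generated group $G$ detect its splittings over finite subgroups. For an arbitrary subgroup $H$, C.~Houghton \cite{Hou74} and P.~Scott \cite{Sco77} studied the number $e(G,H)$ of ends of the Schreier graph, the quotient of a Cayley graph of $G$ by $H$. This number is at least $2$ whenever $G$ splits over $H$.

V.~Gerasimov \cite{Ger99} showed that the number of ends of a hyperbolic group is computable. F.~Dahmani and D.~Groves \cite{DGr08} extended his result to groups hyperbolic relative to abelian subgroups. For pairs of groups, the reference result is due to A.~Vonseel.

\begin{thm}[\cite{Von18}]\label{tvonseel}
Given a one-ended hyperbolic group $G$ and a quasi-convex subgroup $H$, one can compute $e(G,H)$. \qed
\end{thm}

J.~MacManus \cite{Mac26} has since given a second proof, as part of a study of the complement of the limit set of $H$. To our knowledge, no version of Theorem \ref{tvonseel} was available for relatively hyperbolic groups. One might expect the problem to be solvable as soon as it is solvable in the peripheral subgroups. This is false: relative ends are computable in nilpotent groups (Lemma \ref{lpoly}), and yet we have the following.

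\begin{thm}\label{tthree}
There exist a finitely presented, torsion-free, one-ended group $G$, hyperbolic relative to a nilpotent subgroup $P$ of class $3$, and a computable sequence of abelian subgroups $A_n\leq P$, such that $e(G,A_n)$ is always $1$ or $\infty$ and no algorithm decides which.
\end{thm}

An example shows what goes wrong. Glue a torus to a closed hyperbolic surface along an essential simple closed curve $c$, and let $G$ be the fundamental group of the result. If $H=\langle c\rangle$, the associated cover contains a cylinder with infinitely many closed lifts of $c$, and two funnels are attached to each lift. The ends of these funnels converge to the two ends of the cylinder, so $e(G,H)=\infty$ although $G$ is one-ended. If $H$ is generated by a curve of the torus with another slope, the lifts of $c$ run along the cylinder. The half-planes attached to them tie its two ends together, and $e(G,H)=1$.

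We are thus led to count closed lifts. For subgroups $A,E$ of a group $P$, put
\[
\nu(P,A,E)=\text{the number of finite orbits of $E$ on $A\bs P$.}
\]
This count turns out to be the only obstruction. In the statements below, groups are given by finite presentations and subgroups by finite generating sets. No constant or peripheral structure is part of the input, torsion is allowed, and $G$ need not be one-ended.

\begin{thm}\label{tcriterion}
Let $\mathcal C$ be a class of virtually polycyclic groups, closed under isomorphism and containing no virtually cyclic group. Consider the pairs $(G,H)$ where $G$ is hyperbolic relative to subgroups in $\mathcal C$ and $H$ is relatively quasi-convex. The following are equivalent.
\begin{enumerate}
\item An algorithm computes $e(G,H)$ for all these pairs.
\item An algorithm computes the homeomorphism type of the space of ends of the Schreier graph for all these pairs.
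\item An algorithm computes $\nu(P,A,E)$ for all $P\in\mathcal C$ and $A,E\leq P$.
\end{enumerate}
\end{thm}

We will see that the space of ends is finite, or a Cantor set, or a disjoint union of finitely many convergent sequences. In (2), the algorithm says which case occurs and returns the number of points or of sequences. The criterion gives our main result, which is sharp by Theorem \ref{tthree}.

\begin{thm}\label{tmain}
There is an algorithm which, given a group $G$ hyperbolic relative to subgroups that are virtually nilpotent of class at most $2$, and a relatively quasi-convex subgroup $H$, computes $e(G,H)$ and the homeomorphism type of the space of ends of the Schreier graph.
\end{thm}

This covers geometrically finite groups in all rank one symmetric spaces. It also yields an algorithm for \emph{all} finitely generated subgroups of limit groups and of fundamental groups of finite volume hyperbolic $3$-manifolds (Corollary \ref{cexamples}).

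As in \cite{Von18}, we read the ends on a large sphere around a core of $H$, by means of shadows. Two difficulties are new. First, the boundary may have cut points, so the condition of M.~Bestvina and G.~Mess \cite{BM91} used in \cite{DGr08,Von18,Mac26} may fail. We replace it by another finite test, which computes a modulus of local connectedness of the boundary (Theorem \ref{tmodulus}). Second, the sphere is infinite modulo $H$, and its components no longer correspond to the ends. Theorem \ref{tends} gives the correct description.
\medskip

Section \ref{sback} fixes the notation and treats polycyclic groups. Section \ref{sperif} proves Theorem \ref{tthree} and computes $\nu$ in class $2$. Cores and shadows are introduced in Section \ref{score}, and used in Section \ref{sends} to describe the ends. The algorithm is assembled in Section \ref{sappl}.

\section{Background}\label{sback}

\subsection{Relatively hyperbolic groups}
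Throughout, $G$ is finitely presented and hyperbolic relative to a finite, possibly empty, family of virtually polycyclic subgroups. Deleting a virtually cyclic member of the family preserves relative hyperbolicity \cite[Theorem 2.40]{Osi06a} and relative quasi-convexity \cite[Theorem 1.3]{Yan14}, so we assume that there is none. The peripheral subgroups are then one-ended. They are also canonical: their conjugates are the maximal virtually polycyclic subgroups that are not virtually cyclic (see \cite[\S6.3]{DGu18}). In the geometric arguments we assume that $G$ is infinite and that the peripheral subgroups are proper.

Choose a finite generating set of $G$ which contains one for each peripheral subgroup. The \emph{cusped space} $X$ of \cite{GM08} is the Cayley graph with a \emph{horoball} attached to each left coset $L$ of each peripheral subgroup. This horoball has vertex set $L\times\mathbb N$. The vertex $(g,k)$, of \emph{depth} $k$, is joined to $(g,k+1)$ and to the vertices $(g',k)$ with $0<d_L(g,g')\leq 2^k$, and $(g,0)$ is identified with $g$. The graph $X$ is locally finite and hyperbolic, and $G$ acts freely on its vertices. Each horoball $B_p$ has a single limit point $p\in\partial X$, whose stabiliser $G_p$ acts simply transitively on $B_p\cap G$. Every point of $\partial X$ is a limit of elements of $G$.

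Let $d$ be the distance of $X$, and let $\overline X$ be the union of the vertex set and $\partial X$. The Gromov product $\gp xy_o=\frac12(d(o,x)+d(o,y)-d(x,y))$ is extended to $\overline X$ by taking the supremum of the lower limits along sequences. Moving $o$ changes it by at most the distance moved. We write $\gp xy=\gp xy_1$ and $|x|=d(1,x)$. A fixed multiple of an integral hyperbolicity constant gives an integer $\delta\geq1$ with the following properties, where $o$ is any vertex.
\begin{enumerate}
\item[(H1)] $\gp xz_o\geq\min\{\gp xy_o,\gp yz_o\}-\delta$ for $x,y,z\in\overline X$.
\item[(H2)] $d(o,x)\leq\gp xz_o+\gp oz_x\leq d(o,x)+\delta$ for a vertex $x$ and $z\in\overline X$, with equality on the left if $z$ is a vertex.
\item[(H3)] For each vertex $x$ there is $\xi\in\partial X$ with $\gp o\xi_x\leq\delta$.
\item[(H4)] The path metric of a horoball $B$ satisfies $d_B\leq d+\delta$. If $y\in B$ is nearest to a vertex $x$, then $\gp x{y'}_y\leq\delta$ for all $y'\in B$.
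\end{enumerate}
Property (H3) holds because every vertex lies on a bi-infinite geodesic \cite[\S2.2]{DGr08}. Property (H4) holds because horoballs are convex beyond a bounded depth \cite[Lemma 3.26]{GM08}. We use (H1) and (H2) without comment, often in this form: if $\gp xy_o\leq s$ and $\gp yz_o>s+\delta$, then $\gp xz_o\leq s+\delta$. Following the vertical ray issued from $z$ gives
\begin{equation}\label{ehoro}
\gp zp\geq |z|/2\qquad\text{for } z\in B_p .
\end{equation}

The next theorem is due to B.~Bowditch \cite[\S10]{Bow12}, \cite[Theorem 1.5]{Bow01}. For hyperbolic groups, see \cite{BM91,Swa96}.

\begin{thm}\label{tbow}
The group $G$ is one-ended if and only if $\partial X$ is connected. In this case $\partial X$ is locally connected. \qed
\end{thm}

\begin{prop}\label{pdata}
From a finite presentation of $G$, one can solve the word problem, find generators and presentations of the peripheral subgroups, decide membership in them, and compute $\delta$ and the balls of $X$.
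\end{prop}

\begin{proof}
This combines known algorithms, as in \cite{DGu18}. The peripheral subgroups are residually finite. By the Dehn filling theorem \cite{Osi07}, every non-trivial element of $G$ therefore survives in a hyperbolic quotient. These quotients can be enumerated with solutions to their word problems \cite{Pap96}, which solves the word problem of $G$.

Given this solution and finitely many finite subsets of $G$, the algorithm of \cite[Corollary 3.5]{DGu13} stops exactly when $G$ is hyperbolic relative to the subgroups they generate. It then returns presentations of these subgroups and a relative isoperimetric constant. Run it on all families, until the subgroups are recognised as virtually polycyclic of Hirsch length at least $2$; the empty family is handled by \cite{Pap96}. The isoperimetric constant gives $\delta$ by \cite[Theorem 3.24]{GM08}, see \cite[\S2.2]{DGr08}. The word problem gives the balls of $X$. By (H4), membership in a peripheral subgroup is then a finite search.
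\end{proof}

\subsection{Quasi-convexity}
A subgroup $H\leq G$ is \emph{relatively quasi-convex} if for every $R\geq0$ there is $\mu$ such that, on any geodesic of $X$ joining two points of $H$, the vertices of depth at most $R$ lie within $\mu$ of $H$. See \cite{Hru10} for the equivalent definitions. Subgroups of peripheral subgroups are examples. In our setting, relatively quasi-convex subgroups are finitely generated \cite[\S9]{Hru10}.

\subsection{Ends and relative ends}
Let $P$ be any finitely generated group and $A\leq P$. The Schreier graph of $(P,A)$ has vertex set $A\bs P$, on which $P$ acts on the right. A \emph{jump} of a function on the vertices of a graph is an edge whose endpoints have different values. A function $A\bs P\to\Ft$ is \emph{almost invariant} if it has finitely many jumps. It is \emph{almost constant} on a set if it is constant outside a finite subset.

The algebra of almost invariant functions, modulo finitely supported ones, is the algebra of continuous $\Ft$-valued functions on the space of ends. Its dimension is $e(P,A)\in\mathbb N\cup\{\infty\}$, and it determines the space of ends by Stone duality.

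The next two lemmas are effective forms of arguments that go back to C.~Houghton, see \cite{Hou74}.

\begin{lem}\label{lnormal}
Let $N$ be a finitely generated normal subgroup of $P$ such that $A\cap N$ is normal in $N$ and $N/(A\cap N)\cong\Z^k$, with $k\geq1$. If $k=1$, $AN$ has finite index in $P$ and $A$ centralises $N/(A\cap N)$, then $A$ is normal in $AN$, the group $AN/A\cong\Z$ acts freely on the Schreier graph with finite quotient, and $e(P,A)=2$. Otherwise $e(P,A)=1$.
\end{lem}

\begin{proof}
In the first case $[A,N]\subset A$, and the assertions follow. In general, an almost invariant function $f$ is constant on all but finitely many $N$-orbits. These orbits are infinite, and each element of $P$ permutes them while changing $f$ at finitely many points. So if $f$ is almost constant on one $N$-orbit, it is almost constant. This happens if there are infinitely many orbits, and also if $k\geq2$. If $k=1$ and $a\in A$ inverts $N/(A\cap N)$, then $a$ exchanges the two ends of the line $A\bs AN$, so it happens again.
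\end{proof}

In virtually polycyclic groups, membership is decidable, and presentations, indices, intersections and kernels are computable, uniformly in the presentation \cite{BCRS91}. A product of two subgroups is closed in the profinite topology \cite{LW79}, so membership in it is decidable too.

\begin{lem}\label{lpoly}
If $P$ is virtually polycyclic and $A$ has infinite index, one can compute a subgroup $N$ as in Lemma \ref{lnormal}. Thus $e(P,A)\in\{1,2\}$ is computable. One can also compute:
\begin{enumerate}
\item an element $u$, with no non-trivial power in $A$, such that the sequences $Au^n$ and $Au^{-n}$ together represent all the ends;
\item a colouring of $A\bs P$ by the ends, with the finite list of its jumps, such that each colour class is a neighbourhood of the corresponding end.
\end{enumerate}
\end{lem}

\begin{proof}
In the derived series of a normal polycyclic subgroup of finite index, let $D$ be the last term such that $[D:A\cap D]=\infty$. Then $A$ contains a characteristic subgroup $K$ of finite index in $[D,D]$. The group $D/K$ is finite-by-abelian, so it has a characteristic abelian subgroup $N'/K$ of finite index. Let $m$ be the order of the torsion subgroup of $N'/(A\cap N')$, and define $N$ by $N/K=(N'/K)^m$. This subgroup has the required properties. They are decidable, so a suitable $N$ is found by search.

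Any $u\in N\setminus A$ satisfies (1). In the two-ended case, choose $u$ generating $AN/A$. Write each vertex as $Au^nt$, with $t$ in a transversal of $AN$, and colour it according to whether $n\geq0$.
\end{proof}

Suppose now that a virtually polycyclic group $P$ acts on a locally finite graph $C$, freely and with finitely many orbits on vertices. The action is given by representatives of the vertices and edges. Lifting a spanning forest of $P\bs C$, one finds representatives $C_1,\dots,C_l$ of the orbits of components, and generators of their stabilisers $E_1,\dots,E_l$. For any $A\leq P$, the components of $A\bs C$ correspond to the orbits of the groups $E_j$ on $A\bs P$. Hence
\begin{equation}\label{ecount}
\#\{\text{finite components of }A\bs C\}=\textstyle\sum_j\nu(P,A,E_j).
\end{equation}

\begin{lem}\label{lfinite}
Given a finite set $F$ of vertices of $A\bs C$ and a vertex outside $F$, one can decide whether its component in $(A\bs C)\setminus F$ is finite.
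\end{lem}

\begin{proof}
Let $v$ be a lift of the vertex, and $E$ the stabiliser of its component in $C$. The component of $Av$ in $A\bs C$ is quasi-isometric to the Schreier graph of $(E,A\cap E)$, and we may assume that it is infinite. Take $u\in E$ as in Lemma \ref{lpoly} for this pair, and a path $\gamma$ from $v$ to $uv$. The image of $\bigcup_{n\in\Z}u^n\gamma$ is a proper path whose two tails represent all ends of that component. Its visits to $F$ are computable, since membership in $A\langle u\rangle$ is decidable. Now explore the complement of $F$ starting from $Av$. Either the search is exhausted, or it reaches a tail beyond its last visit to $F$.
\end{proof}

\section{The hypothesis on peripheral subgroups}\label{sperif}

We first show that every number $\nu(P,A,E)$ can be read from relative ends. The proof uses Whitehead graphs in the way they are used for line patterns in free groups \cite{CM11}.

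\begin{prop}\label{pgadget}
Let $P$ be virtually polycyclic and not virtually cyclic, and let $E\leq P$ be infinite. One can construct a finitely presented one-ended group $G$, hyperbolic relative to $P$ and torsion-free if $P$ is, with the following property. For each $A\leq P$, the number $e(G,A)$ is the dimension of the space of $E$-invariant almost invariant functions on $A\bs P$.
\end{prop}

\begin{proof}
Let $S$ be a finite symmetric generating set of $E$ containing $1$, and put $G_0=P*\langle t\rangle$. For each $s\in S$, take a closed orientable surface group $K_s$ of genus $2$, and identify one of its standard generators with $ts$. Let $G$ be the resulting amalgam.

The subgroups $\langle ts\rangle$ are free factors of $G_0$, and non-trivial powers of distinct elements $ts$ are not conjugate. So they can be added to the peripheral structure of $G_0$ \cite[Corollary 1.7]{Osi06b}. Likewise $K_s$ is hyperbolic relative to $\langle ts\rangle$. An amalgam along a common peripheral subgroup is hyperbolic relative to the peripheral subgroups of the factors \cite[Theorem 0.1]{Dah03}. Deleting the cyclic ones, we find that $G$ is hyperbolic relative to $P$.

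A non-trivial element of $A$ fixes only one vertex of the Bass--Serre tree of the amalgam. So all orbits of $G_0$ and of the $K_s$ on $A\bs G$ are free, except possibly $A\bs G_0$. They are glued along infinite $\langle ts\rangle$-orbits in the pattern of a tree. Let $f$ be almost invariant on $A\bs G$. As $K_s$ is one-ended, $f$ is almost constant on each $K_s$-orbit, and so on each $\langle ts\rangle$-orbit.

The Schreier graph of a $G_0$-orbit is a tree of $P$-orbits joined by $t$-edges. Root it at $A\bs P$ in the case of $A\bs G_0$, and anywhere otherwise. For a vertex $x$ and a sign $\pm$, let $b(x,\pm)$ be the side of the edge $\{x,xt^{\pm1}\}$ containing $xt^{\pm1}$. Call it a \emph{branch} if it misses the root. The $\langle ts\rangle$-orbit of $xs$ has one tail in $b(x,-)$ and the other in $b(xs,+)$.

We claim that $f$ is almost constant on each branch. It is constant on all but finitely many, so if the claim fails there is a smallest counterexample $b$. Let $Q$ be the first $P$-orbit of $b$. This orbit is free, so $f$ is almost constant on $Q$, say with value $c$. Consider the graph on $Q\times\{+,-\}$ which joins $(x,-)$ to $(xs,+)$ for $s\in S$. It is vertex-transitive with infinite components, so each vertex lies on a bi-infinite geodesic. After deleting the one vertex that points to the root, all components are therefore still infinite. Each remaining vertex defines a smaller branch, on which $f$ is almost constant. The values agree at adjacent vertices, and all but finitely many equal $c$. So all equal $c$, and $f$ is almost constant on $b$. This proves the claim. The same argument at the root shows that $f$ is almost constant on each free $G_0$-orbit.

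For $x\in A\bs P$, let $\beta(x)$ be the value taken almost everywhere on $b(x,+)$. It is also the value on $b(x,-)$, because $1\in S$. The function $\beta$ is $E$-invariant and agrees with $f$ outside a finite subset of $A\bs P$. It vanishes if $f$ has finite support. Conversely, if $\beta=0$ then $f$ is almost zero on $A\bs G_0$. This propagates along the tree to every orbit of $G_0$ or $K_s$. Since $f$ is constant on all but finitely many $G_0$-orbits, it has finite support.

Finally, every $E$-invariant almost invariant $\beta$ arises. Give the two branches at $x$ the value $\beta(x)$. The resulting function on $A\bs G_0$ is constant on each $\langle ts\rangle$-orbit; extend it by that constant to everything attached along the orbit. All jumps then lie in $A\bs P$. This proves the formula, and $A=1$ gives $e(G,1)=1$.
\end{proof}

\begin{cor}\label{cgadget}
In Proposition \ref{pgadget}, write $\nu=\nu(P,A,E)$. If $e(P,A)=1$, then $e(G,A)=\nu+1$. If $e(P,A)=2$, then either $\nu=0$ and $e(G,A)\leq2$, or $\nu=e(G,A)=\infty$.
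\end{cor}

\begin{proof}
The finitely supported $E$-invariant functions form a space of dimension $\nu$. So $\nu+1\leq e(G,A)\leq\nu+e(P,A)$. In the two-ended case, the group $AN/A$ of Lemma \ref{lnormal} permutes the finite $E$-orbits freely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tthree}]
By the solution of Hilbert's tenth problem \cite{Mat93}, there are $q_1,\dots,q_m\in\Z[x_1,\dots,x_k]$ such that the set $D$ of first coordinates of their common integer zeros is not recursive. Introducing variables for products, we may assume that all degrees are at most $2$.

Let $V$ be the additive group of $(m+2)$-tuples of integer polynomials of degree at most $2$. Put $P=V\rtimes\Z^k$, where $\Z^k$ translates the variables. A commutator with a translation lowers degrees, so $P$ is torsion-free nilpotent of class $3$. Let $E$ be generated by $v=(q_1,\dots,q_m,x_1,1)$, let $G$ be given by Proposition \ref{pgadget}, and set
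\[
A_n=\{w\in V\mid w_1(0)=\dots=w_m(0)=0,\ w_{m+1}(0)=n\,w_{m+2}(0)\}.
\]
Then $V/A_n\cong\Z^{m+1}$, so $e(P,A_n)=1$ by Lemma \ref{lnormal}. The conjugates of $v$ are its translates $v(\cdot+z)$, $z\in\Z^k$. Such a translate has a non-zero multiple in $A_n$ exactly when $z_1=n$ and all $q_i(z)$ vanish. In that case the $V$-orbit corresponding to $z$ consists of infinitely many fixed points of $E$. By Corollary \ref{cgadget}, $e(G,A_n)=\infty$ if $n\in D$, and $e(G,A_n)=1$ otherwise.
\end{proof}

The Rips construction is used in \cite{Von18} to show that quasi-convexity cannot be dropped from Theorem \ref{tvonseel}. Applied to our example, it shows that a solution to the membership problem is no substitute.

\begin{cor}
There are a one-ended hyperbolic group $\Gamma$ and a computable sequence of finitely generated subgroups $H_n$, with uniformly solvable membership problem, for which $e(\Gamma,H_n)$ is not computable.
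\end{cor}

\begin{proof}
By \cite{Rip82}, the group $G$ of Theorem \ref{tthree} is a quotient of a hyperbolic group $\Gamma$ by a finitely generated normal subgroup. This kernel is infinite and of infinite index, so $\Gamma$ is one-ended. Let $H_n$ be the preimage of $A_n$. The pairs $(\Gamma,H_n)$ and $(G,A_n)$ have the same Schreier graph, and membership in $A_n$ is decidable by Proposition \ref{pdata}.
\end{proof}

In class $2$ the equations become linear. The same threshold between classes $2$ and $3$ was found by N.~Repin \cite{Rep85} for equations in one unknown.

\begin{prop}\label{ptwo}
The number $\nu(P,A,E)$ is computable when $P$ is virtually nilpotent of class at most $2$.
\end{prop}

\begin{proof}
We may assume that $A$ has infinite index. Find a normal torsion-free subgroup $P_0$ of finite index and class at most $2$, and put $A_0=A\cap P_0$. The union of the finite orbits is $A\bs T$, where $T$ is the set of $g$ such that $gEg^{-1}$ is virtually contained in $A$. This set is invariant under left multiplication by the commensurator of $A$. Let $Z_i$ be the last term of the upper central series of $P_0$ that is virtually contained in $A$. Then $Z_{i+1}$ normalises $A_0Z_i$, so it commensurates $A$. As $[Z_{i+1}:A\cap Z_{i+1}]=\infty$, the number $\nu$ is infinite as soon as $T$ is non-empty.

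It remains to decide, for each of finitely many cosets $P_0s$, whether it meets $T$. Compute the rational Mal'cev Lie algebra of $P_0$, for instance from an embedding in a unitriangular group, and the subalgebra $\mathfrak a$ of $A_0$. Let $e_1,\dots,e_l$ generate $sEs^{-1}\cap P_0$. For $u\in P_0$, we have $us\in T$ if and only if
\[
\log e_j+[\log u,\log e_j]\in\mathfrak a\qquad(1\leq j\leq l).
\]
In class $2$, the map $u\mapsto[\log u,\log e_j]$ is a homomorphism. We thus have a system of linear equations in the integer exponents of $u$, and its solvability is decidable.
\end{proof}

\section{Cores and shadows}\label{score}

\subsection{Cores}
Let $H\leq G$ be finitely generated. Choose finitely many horoballs $B_i=B_{p_i}$, points $b_i\in L_i=B_i\cap G$ and subgroups $A_i\leq H\cap G_{p_i}$. Form a graph $Z$ from a Cayley graph of $H$ and the disjoint unions of horoballs $H\times_{A_i}B_i$, by joining each $h\in H$ to each $[h,b_i]$. This graph is connected and locally finite, and its balls are computable. The formulas $\iota(h)=h$ and $\iota[h,b]=hb$ define an $H$-equivariant Lipschitz map $\iota\colon Z\to X$.

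\begin{defn}
These choices form a \emph{core} of $H$ if $\iota$ is a quasi-isometric embedding. We then also call the image $Y=H\cup\bigcup_iHB_i$ a core.
\end{defn}

Procedures detecting quasi-convexity are known \cite{Kap96,KMW17}, and T.~Carstensen \cite{Car22} gave one for relatively quasi-convex subgroups and their induced peripheral structure. We prove the variant we need, using the same local-to-global idea as \cite{Car22}.

\begin{prop}\label{pcore}
A relatively quasi-convex subgroup has a core. There is a procedure which stops exactly when $H$ has a core, and then returns one, with quasi-isometry constants for $\iota$.
\end{prop}

\begin{proof}
Let $\mu$ be the constant of relative quasi-convexity for depth $0$. Let the $B_i$ represent the $H$-orbits of horoballs within $\mu$ of $H$, and put $A_i=H\cap G_{p_i}$. A geodesic between points of $H$ only enters horoballs of $Y$, so it stays within $\mu$ of $Y$. Since horoballs are uniformly quasi-convex, $Y$ is quasi-convex.

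Fix $R$, and let $z$ be within $R$ of two distinct horoballs $B,B'$ of $Y$. We claim that $d(z,H)$ is bounded in terms of $R$. Take $h,h'\in H$ within $\mu$ of $B,B'$. Some vertex $w$ of $[h,h']$ is close to both $[z,h]$ and $[z,h']$, hence to both $B$ and $B'$. Neighbourhoods of given radius of two distinct horoballs meet in a set of uniformly bounded depth and diameter. So $w$ is close to $z$, and it is close to $H$ by relative quasi-convexity. This proves the claim.

Consider the pairs of vertices of $Z$ whose images are at distance at most $R$. Those lying in one horoball are at distance at most $R+\delta$ in $Z$. By the claim, and because $\iota$ is finite-to-one, the others form finitely many $H$-orbits. So $d_Z$ is bounded on all these pairs. Subdividing geodesics and using the quasi-convexity of $Y$, we conclude that $\iota$ is a quasi-isometric embedding.

For the procedure, enumerate all choices, and all integers $\lambda$ exceeding $\delta$ and the Lipschitz constant of $\iota$. By \cite[Chapter 3]{CDP90}, one can compute $\ell$ and $\lambda'$ such that $\ell$-local $(\lambda,\lambda)$-quasi-geodesics of $X$ are $(\lambda',\lambda')$-quasi-geodesics. Test whether $d_Z(z,z')\leq\lambda d(\iota z,\iota z')+\lambda$ whenever $d_Z(z,z')\leq\ell$. This holds automatically within a horoball, and every other pair has a translate in the ball of radius $\ell$ about $1$ in $Z$. So the test is finite. If it succeeds, $\iota$ is a quasi-isometric embedding with known constants. For a core, it succeeds when $\lambda$ is large.
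\end{proof}

\begin{lem}\label{lcore}
Let $Y$ be a core with known constants, and let $R\geq0$.
\begin{enumerate}
\item The $B_i$ lie in distinct $H$-orbits, and $A_i=H\cap G_{p_i}$.
\item One can compute an integer $\kappa\geq\delta$ such that
\begin{equation}\label{eq}
\gp x{y'}_y\leq\kappa\quad\text{if $y,y'\in Y$ and $y$ is nearest to the vertex $x$.}
\end{equation}
\item Distances to $H$ and to $Y$ are computable. The vertices within $R$ of both $H$ and $B_i$ form finitely many $A_i$-orbits, which can be listed.
\item The vertices within $R$ of two distinct horoballs of $Y$ lie within a computable distance of $H$.
\item A horoball not contained in $Y$ has finitely many vertices within $R$ of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Vertices of depth $k$ in distinct horoballs of $Z$ are at distance at least $2k$. So distinct horoballs have distinct images, which is (1). The set $Y$ is quasi-convex with a computable constant, which gives (2). The preimage under $\iota$ of a ball is finite and computable. So we can list the elements of $H$ in a ball, and the horoballs of $Y$ meeting it, in the form $hB_i$. With (1), this gives (3). A path of $Z$ between distinct horoballs meets $H$, whence (4). If (5) failed, the limit point of the horoball would be a limit point of $Y$. A vertical ray would then stay close to $Y$, whereas its distance to $Y$ is at least its depth.
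\end{proof}

\subsection{Spheres and shadows}
Let $Y$ be a non-empty union of horoballs and elements of $G$, satisfying \eqref{eq} with $\kappa\geq\delta$. Besides cores, we will use $Y=\{1\}$ and $Y=B_p$, with $\kappa=\delta$. A point of $Y$ nearest to a vertex outside $Y$ always belongs to $G$. Let $\Omega(Y)$ be the complement in $\partial X$ of the limit set of $Y$.

\begin{defn}
For an integer $r\geq\kappa+20\delta$, the \emph{sphere} $\Sigma_r(Y)$ is the graph whose vertices are those of $X$ at distance $r$ from $Y$, two of them being adjacent when their distance is at most $10\delta$. The \emph{shadow} of $x\in\Sigma_r(Y)$ is
\[
\sdw(x)=\{z\in\overline X\mid \gp yz_x\leq3\delta\text{ for all }y\in Y\}.
\]
\end{defn}

\begin{lem}\label{lshadow}
Let $x,x'\in\Sigma_r(Y)$, let $y\in Y$ be nearest to $x$, and let $z,z'\in\overline X$.
\begin{enumerate}
\item If $\gp yz_x\leq2\delta$, then $z\in\sdw(x)$. In particular $\sdw(x)$ meets $\partial X$.
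\item If $z\in\sdw(x)$, then $\gp xz_y\geq r-3\delta$. If $\gp xz_y>\kappa+\delta$, then $\gp{y'}z_y\leq\kappa+\delta$ for all $y'\in Y$, so $z$ is not a limit point of $Y$.
\item If $\sdw(x)$ meets $\sdw(x')$, then $x,x'$ are equal or adjacent. If $x,x'$ are equal or adjacent, $z\in\sdw(x)$ and $z'\in\sdw(x')$, then $\gp z{z'}_y\geq r-7\delta$.
\item Each point of $\Omega(Y)$ has a neighbourhood in $\overline X$ contained in one shadow.
\item The set $\sdw(x)$ contains the geodesics from $x$ to its points. Its vertices $z$ satisfy $d(z,y')\geq d(x,y')-3\delta$ for all $y'\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y'\in Y$, \eqref{eq} gives $\gp y{y'}_x\geq r-\kappa\geq20\delta$. Hence
\begin{equation}\label{echange}
\gp yz_x\leq s\leq10\delta\quad\Longrightarrow\quad\gp{y'}z_x\leq s+\delta .
\end{equation}
With (H3), this proves (1). Assertion (2) follows from (H2), and from (H1) and \eqref{eq}.

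Let $z\in\sdw(x)\cap\sdw(x')$, and let $y'\in Y$ be nearest to $x'$. Both $\gp xz_y$ and $\gp{x'}z_y$ are at least $r-3\delta$. So $\gp x{x'}_y\geq r-4\delta$, that is, $\gp y{x'}_x\leq4\delta$. By symmetry $\gp{y'}x_{x'}\leq4\delta$, and \eqref{echange} gives $\gp{y'}{x'}_x\leq5\delta$. Adding, $d(x,x')\leq9\delta$. For the second part of (3), apply (H1) to $z,x,x',z'$, using $\gp x{x'}_y\geq r-5\delta$.

For (4), take vertices $z_n\to\xi\in\Omega(Y)$ and nearest points $y_n\in Y$. We have $\gp{z_n}{y_n}_{y_0}\geq d(y_0,y_n)-\kappa$. As $\xi$ is not a limit point of $Y$, the $y_n$ are bounded. After extraction, $y_n$ is a fixed point $y$ and the geodesics $[y,z_n]$ pass through a fixed $x\in\Sigma_r(Y)$. If $z$ is close enough to $\xi$, then $\gp z{z_n}_x>\delta$ for large $n$. Thus $\gp yz_x\leq\delta$, and (1) applies.

Finally, $\gp{y'}{\cdot}_x$ is non-decreasing along geodesics issued from $x$, and $d(z,y')\geq\gp xz_{y'}=d(x,y')-\gp{y'}z_x$. This gives (5).
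\end{proof}

Write $\pi_0$ for the set of components. Assertions (1) to (4) have the following immediate consequence.

\begin{cor}\label{ctheta}
Sending $\xi\in\sdw(x)$ to the component of $x$ defines a locally constant surjection $\theta\colon\Omega(Y)\to\pi_0\Sigma_r(Y)$. The vertices whose shadows meet a given connected subset of $\Omega(Y)$ span a connected subgraph. \qed
\end{cor}

When $Y=B_p$, a point $\zeta\in\sdw(x)$ satisfies $\gp p\zeta_x\leq4\delta$, and so
\begin{equation}\label{efar}
\gp p\zeta\leq|x|+4\delta .
\end{equation}

\section{Ends of quotient spaces}\label{sends}

\subsection{Boundary}
For $g\in G$ and $\xi\in\partial X$, put $U_g(\xi,n)=\{\zeta\in\partial X\mid\gp\xi\zeta_g\geq n\}$. We need an effective form of Theorem \ref{tbow}.

\begin{thm}\label{tmodulus}
There is a procedure which stops exactly when $\partial X$ is connected. It then computes a function $M$ such that, for all $g\in G$ and $n\geq0$, any two points $\xi,\eta\in\partial X$ with $\gp\xi\eta_g\geq M(n)$ lie in a connected subset of $U_g(\xi,n)$.
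\end{thm}

As in \cite{BM91}, we check a condition at one scale and let $G$ carry it to all scales. This cannot work deep inside a horoball, where we will travel to the parabolic point instead. For an integer $b\geq40\delta$, consider the condition
\begin{itemize}
\item[$(\dag_b)$] for each horoball $B$, all components of $\Sigma_{b+7\delta}(B)$ are infinite.
\end{itemize}
The group $G_p$ acts on $\Sigma_r(B_p)$ freely and with finitely many orbits on vertices. So Lemma \ref{lfinite} applies to these graphs, and $(\dag_b)$ is decidable.

Let $\phi$ be a continuous map from a compact set $C\subset\partial X$ to $\{0,1\}$. Call a triple $(g,\xi,\eta)\in G\times\partial X\times\partial X$ \emph{bad} for $\phi$ if
\[
\gp\xi\eta_g\geq b,\qquad U_g(\xi,10\delta)\subset C,\qquad\phi(\xi)\neq\phi(\eta).
\]

\begin{lem}\label{lzoom}
Assume $(\dag_b)$. Given $n\geq0$, one can compute an integer $M_b(n)\geq n+b$, independent of $\phi$ and $C$, with the following property. If $\gp\xi\eta\geq M_b(n)$, $U_1(\xi,n)\subset C$ and $\phi(\xi)\neq\phi(\eta)$, then there is a bad triple $(g,\xi',\eta')$ with $\gp\xi g\geq n$ and $\gp1{\xi'}_g\leq3\delta$.
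\end{lem}

\begin{proof}
Put $m=n+10\delta$, $r=b+7\delta$ and $\rho=2m+r+10\delta$. Finitely many horoballs $B$ meet the ball of radius $m$ about $1$. For each, delete from $\Sigma_r(B)$ the vertices $x$ with $|x|\leq\rho$. By $(\dag_b)$, each finite component of what remains is adjacent to a deleted vertex. By Lemma \ref{lfinite}, we can compute $\rho'\geq\rho$ bounding $|x|$ on all these components. Put $T=2\rho'+20\delta$ and $M_b(n)=T+b$.

Note first that
\begin{equation}\label{enest}
\gp\xi g\geq m\ \text{ and }\ \gp1{\xi'}_g\leq3\delta\quad\Longrightarrow\quad U_g(\xi',10\delta)\subset C .
\end{equation}
Indeed, a point $\zeta$ of this set has $\gp1\zeta_g\leq4\delta$, so $\gp g\zeta\geq m-4\delta$ and $\gp\xi\zeta\geq n$.

Let $\gamma$ be a geodesic ray from $1$ to $\xi$. If $\gamma(t)\in G$ for some $t\in[m,T]$, the triple $(\gamma(t),\xi,\eta)$ is as required.

Otherwise $\gamma([m,T])$ lies in one horoball $B_p$. By \eqref{ehoro} applied to $\gamma(T)$, both $\gp\xi p$ and $\gp\eta p$ are at least $\rho'+8\delta$. In particular $p\in C$. Let $\zeta_0\in\{\xi,\eta\}$ satisfy $\phi(\zeta_0)\neq\phi(p)$. It lies in the shadow of some $x_0\in\Sigma_r(B_p)$, and $|x_0|>\rho'$ by \eqref{efar}. So there is an infinite simple path $x_0,x_1,\dots$ in $\Sigma_r(B_p)$ with all $|x_k|>\rho$. Choose $\zeta_k\in\sdw(x_k)\cap\partial X$ for $k\geq1$, and let $g_k\in B_p$ be nearest to $x_k$.

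We have $|g_k|>2m+10\delta$. Hence $\gp{g_k}p\geq m+5\delta$ by \eqref{ehoro}, and $\gp\xi{g_k}\geq m$. Lemma \ref{lshadow}(2) gives $\gp{\gamma(m)}{\zeta_k}_{g_k}\leq2\delta$, while $\gp{\gamma(m)}1_{g_k}\geq|g_k|-m>3\delta$. Hence $\gp1{\zeta_k}_{g_k}\leq3\delta$. By \eqref{enest}, $U_{g_k}(\zeta_k,10\delta)\subset C$. Moreover $g_k\to p$ and $\gp{g_k}{\zeta_k}\geq|g_k|-3\delta$, so $\zeta_k\to p$. By continuity, $\phi(\zeta_k)\neq\phi(\zeta_{k+1})$ for some $k$. The triple $(g_k,\zeta_k,\zeta_{k+1})$ is then bad, by Lemma \ref{lshadow}(3).
\end{proof}

Our substitute for the Bestvina--Mess condition is the following decidable statement.
\begin{itemize}
\item[$(\ddag_b)$] Condition $(\dag_b)$ holds. For $s=M_b(20\delta)+7\delta$, the graph $\Sigma_s(\{1\})$ is connected, and any two of its vertices $x,x'$ with $\gp x{x'}\geq b-2\delta$ are joined in it by a path whose vertices $z$ satisfy $\gp xz\geq30\delta$.
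\end{itemize}

\begin{lem}\label{lcomplete}
If $\partial X$ is connected, then all components of all spheres $\Sigma_r(B_p)$ are infinite, and $(\ddag_b)$ holds for large $b$.
\end{lem}

\begin{proof}
The preimage under $\theta$ of a finite component of $\Sigma_r(B_p)$ is non-empty, open and closed in $\partial X\setminus\{p\}$. By \eqref{efar} it does not accumulate at $p$, so it would disconnect $\partial X$.

By Theorem \ref{tbow} and compactness, for large $b$ any $\xi,\eta$ with $\gp\xi\eta\geq b-4\delta$ lie in a connected subset of $U_1(\xi,40\delta)$. Let $x,x'$ be as in $(\ddag_b)$, and apply this to boundary points $\xi\in\sdw(x)$, $\eta\in\sdw(x')$. A vertex $z$ whose shadow meets $U_1(\xi,40\delta)$ has $\gp xz\geq38\delta$. So Corollary \ref{ctheta} provides the required path. It also shows that $\Sigma_s(\{1\})$ is connected.
\end{proof}

\begin{lem}\label{lnobad}
If $(\ddag_b)$ holds, no map $\phi$ has a bad triple.
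\end{lem}

\begin{proof}
We first show that a bad triple $(g,\xi,\eta)$ yields a bad triple $(g',\xi',\eta')$ with
\begin{equation}\label{estep}
\gp\xi{g'}_g\geq19\delta,\qquad\gp g{\xi'}_{g'}\leq3\delta .
\end{equation}
After translation, $g=1$. Let $x,x'\in\Sigma_s(\{1\})$ lie on rays from $1$ to $\xi,\eta$. Then $\gp x{x'}\geq b-2\delta$. Choosing boundary points in the shadows along the path given by $(\ddag_b)$, we get a chain $\xi=\zeta_0,\dots,\zeta_l=\eta$ with $\gp\xi{\zeta_i}\geq28\delta$ and $\gp{\zeta_i}{\zeta_{i+1}}\geq M_b(20\delta)$. In particular $U_1(\zeta_i,20\delta)\subset C$. For some $i$ we have $\phi(\zeta_i)\neq\phi(\zeta_{i+1})$, and Lemma \ref{lzoom} applied to this pair gives \eqref{estep}.

Iterating, we obtain bad triples $(g_k,\xi_k,\eta_k)$, $k\geq0$. Assume $\gp{g_0}{\xi_k}_{g_k}\leq4\delta$, which is true for $k=0$. Then \eqref{estep} gives $\gp{g_0}{g_{k+1}}_{g_k}\leq5\delta$ and $d(g_k,g_{k+1})\geq19\delta$. Therefore
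\[
d(g_0,g_{k+1})\geq d(g_0,g_k)+9\delta,\qquad\gp{g_0}{g_k}_{g_{k+1}}\geq14\delta .
\]
The second inequality and \eqref{estep} give $\gp{g_0}{\xi_{k+1}}_{g_{k+1}}\leq4\delta$, so the assumption holds for all $k$. It follows that $\gp{g_0}{\eta_k}_{g_k}\leq5\delta$, and that $\gp{\xi_k}{\eta_k}_{g_0}\geq d(g_0,g_k)-6\delta$ tends to infinity. This contradicts the uniform continuity of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmodulus}]
Search for $b$ satisfying $(\ddag_b)$. If $\partial X$ is connected, the search stops by Lemma \ref{lcomplete}.

Conversely, assume $(\ddag_b)$, and let $\phi\colon\partial X\to\{0,1\}$ be continuous and non-constant. As $\Sigma_s(\{1\})$ is connected, $\phi$ differs at two points $\xi,\eta$ in the shadows of equal or adjacent vertices. Then $(1,\xi,\eta)$ is bad, contrary to Lemma \ref{lnobad}. So $\partial X$ is connected.

Put $M(n)=M_b(n+\delta)$. By equivariance we may take $g=1$. Let $C$ be the closure of $U_1(\xi,n+\delta)$, which lies in $U_1(\xi,n)$. By Lemmas \ref{lzoom} and \ref{lnobad}, no continuous map $C\to\{0,1\}$ separates $\xi$ from $\eta$. Since $C$ is compact, they lie in one component of $C$.
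\end{proof}

\subsection{From the sphere to the boundary}
For the rest of this section, $G$ is one-ended and $Y$ is a core of $H$. Put
\[
r=M(\kappa+3\delta)+\kappa+20\delta,\qquad\Sigma=\Sigma_r(Y),\qquad\Omega=\Omega(Y).
\]

\begin{prop}\label{pbij}
The map $\theta$ induces an $H$-equivariant bijection $\pi_0\Omega\to\pi_0\Sigma$.
\end{prop}

\begin{proof}
Only injectivity remains to be proved. Let $\xi,\xi'$ be boundary points in the shadows of equal or adjacent vertices $x,x'$, and let $y\in Y$ be nearest to $x$. Then $y\in G$ and $\gp\xi{\xi'}_y\geq r-7\delta$. So $\xi,\xi'$ lie in a connected subset of $U_y(\xi,\kappa+3\delta)$. Each point $\zeta$ of this set has $\gp x\zeta_y\geq\kappa+2\delta$, so it lies in $\Omega$ by Lemma \ref{lshadow}(2).
\end{proof}

\subsection{From the boundary to ends}
Put $W=Y\cap G$. Each $A_i\bs L_i$ is a Schreier graph of a peripheral subgroup. Let $\mathcal E$ be the disjoint union of their sets of ends, a finite set. When $A_i$ has infinite index in $G_{p_i}$, colour $A_i\bs L_i$ by its ends as in Lemma \ref{lpoly}. Lift this colouring to $L_i$ and to its translates under $H$.

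We can compute $R\geq r+10\delta$ with the following property. If $d(z,W)\leq r$ and $d(z,H)>R$, then the ball of radius $r+10\delta$ about $z$ meets a single horoball of $Y$, and the points of $W$ in this ball are all coloured, with the same colour. Indeed, the first requirement is Lemma \ref{lcore}(4). The uncoloured cosets $L_i$, and the jumps in the coloured ones, lie within a computable distance of $H$. Finally, by (H4), two points of $L_i$ at distance at most $s$ in $X$ are joined in $L_i$ by a path of length at most $(s+\delta)2^{s+\delta}$.

Denote this colour by $\chi(z)\in\mathcal E$. The function $\chi$ is $H$-invariant, and takes the same value at points of its domain at distance at most $10\delta$. Let $F_0$ and $F_i$ be the sets of vertices of $H\bs\Sigma$ and of $A_i\bs\Sigma_r(B_i)$ whose lifts are within $R$ of $H$. By Lemma \ref{lcore} they are finite and computable. By the choice of $R$, we have an identification of graphs
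\begin{equation}\label{emodel}
(H\bs\Sigma)\setminus F_0=\bigsqcup_i\big(A_i\bs\Sigma_r(B_i)\big)\setminus F_i ,
\end{equation}
and $\chi$ is constant on each component of this graph. In particular, all but finitely many components of $H\bs\Sigma$ have a single colour.

\begin{defn}
Let $\sim$ be the equivalence relation on $\mathcal E$ generated by: $\varepsilon\sim\varepsilon'$ if some component of $H\bs\Sigma$ has infinitely many vertices of each of these colours. Let $\mathcal F$ be the set of finite components of $H\bs\Sigma$. We topologise $\mathcal F\sqcup(\mathcal E/{\sim})$ as follows. Points of $\mathcal F$ are isolated. A basic neighbourhood of a class consists of that class and all but finitely many of the elements of $\mathcal F$ whose colour belongs to it.
\end{defn}

\begin{thm}\label{tends}
The space of ends of the Schreier graph of $(G,H)$ is homeomorphic to $\mathcal F\sqcup(\mathcal E/{\sim})$. In particular $e(G,H)=\#\mathcal F+\#(\mathcal E/{\sim})$.
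\end{thm}

\begin{proof}
``Far from $H$'' will mean outside some bounded neighbourhood of $H$ in $X$, that is, outside finitely many $H$-orbits. Let $\mathcal B$ be the algebra of pairs $(\psi,\omega)$, where $\omega\colon\mathcal E\to\Ft$ is any function, $\psi\colon\Sigma\to\Ft$ is $H$-invariant and constant on components, and $\psi=\omega\circ\chi$ far from $H$. For such a pair, $\omega$ is constant on the classes of $\sim$ and determines $\psi$ on the infinite components of $H\bs\Sigma$. As only finitely many components fail to have a single colour, $\mathcal B$ is the algebra of continuous $\Ft$-valued functions on the compact space $\mathcal F\sqcup(\mathcal E/{\sim})$. It suffices to identify $\mathcal B$ with the algebra of almost invariant functions on $H\bs G$, modulo finitely supported ones.

Let $f$ be almost invariant, viewed as an $H$-invariant function on $G$. Let $X'$ be obtained from $X$ by deleting the vertices of $Y$ of positive depth. We first extend $f$ to $X'$. If a horoball $B$ is not in $Y$, then $f$ has finitely many jumps in $B\cap G$, by Lemma \ref{lcore}(5). This coset is one-ended, so $f$ is almost constant on it. Give that constant to the vertices of $B$ of positive depth. This creates finitely many jumps in $B$, and none unless $B$ contained one already. Those horoballs form finitely many $H$-orbits. So the extension is $H$-invariant and has no jump far from $H$.

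Let $\omega(\varepsilon)$ be the limit of $f$ at the end $\varepsilon\in\mathcal E$. Following a geodesic from $z$ to a nearest point of $Y$, we get
\begin{equation}\label{enear}
f(z)=\omega(\chi(z))\quad\text{if $z\in X'$ is far from $H$ and }d(z,Y)\leq r .
\end{equation}
If $z$ is far from $H$ and $d(z,Y)\geq r$, then $f$ is constant on the vertices of $\sdw(z)$, by Lemma \ref{lshadow}(5). By Lemma \ref{lshadow}(4) for a large sphere, $f$ is therefore constant near each $\xi\in\Omega$. Call this constant $\partial f(\xi)$. It is the limit of $f(g)$ as $g\in G$ tends to $\xi$. The function $\partial f$ is locally constant, so by Proposition \ref{pbij} it defines a function $\psi$ on $\pi_0\Sigma$. Following a ray from $z$ to $\xi$, we get
\begin{equation}\label{eout}
f(z)=\partial f(\xi)\quad\text{if $z$ is far from $H$, }d(z,Y)\geq r\text{ and }\xi\in\sdw(z)\cap\partial X .
\end{equation}
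By \eqref{enear} and \eqref{eout}, $(\psi,\omega)\in\mathcal B$. The map $f\mapsto(\psi,\omega)$ is a homomorphism of algebras, and it kills the functions that vanish far from $H$. By \eqref{enear} and \eqref{eout} again, these form its whole kernel.

It remains to prove surjectivity. Given $(\psi,\omega)\in\mathcal B$, define $f$ on $X'$ as follows. If $d(z,Y)\geq r$, a shortest path from $z$ to $Y$ meets $\Sigma$ at a vertex $x$, and we put $f(z)=\psi(x)$. By Lemma \ref{lshadow}(1), $\sdw(x)$ contains $z$ and its neighbours. By Lemma \ref{lshadow}(3), $f(z)$ is therefore well defined, and there is no jump between two such vertices. If $d(z,Y)<r$, put $f(z)=\omega(\chi(z))$ when $\chi(z)$ is defined, and $f(z)=0$ otherwise. Since $\psi=\omega\circ\chi$ far from $H$, this function satisfies \eqref{enear}. Hence it has no jump far from $H$, and its restriction to $G$ is almost invariant. By Lemma \ref{lshadow}(4), the associated pair is $(\psi,\omega)$.
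\end{proof}

\section{Application to group theory}\label{sappl}

We first dispose of groups with infinitely many ends. The following fact is probably well known, and needs no hyperbolicity.

\begin{lem}\label{lcantor}
If a finitely generated group $G$ has infinitely many ends and $H$ is a finitely generated subgroup of infinite index, the space of ends of the Schreier graph is a Cantor set.
\end{lem}

\begin{proof}
We must show that no end is isolated. Let $D\subset G$ be the preimage of an infinite subset of $H\bs G$ with finite edge boundary. Let $F$ be the set of endpoints of the edges leaving $D$; it consists of finitely many $H$-orbits.

By \cite{Sta71}, $G$ acts minimally and without inversion on a tree $T$, neither a point nor a line, with one orbit of edges and finite edge stabilisers. Fix a vertex $v$ and an edge $a$. For a half-tree $\tau$, the set $G_\tau=\{g\mid gv\in\tau\}$ is infinite and has finite edge boundary. Choose a finite connected set $K\ni1$ in the Cayley graph containing the edge boundary of $G_\tau$ for the two half-trees bounded by $a$. Choose an $H$-invariant subtree $T_0\supset Fv$ with finite quotient.

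Outside finitely many $H$-orbits, an element $g\in D$ satisfies $ga\not\subset T_0$ and $gK\cap F=\emptyset$. Then $ga$ bounds a half-tree $\tau$ disjoint from $T_0$. The set $gK\cup G_\tau$ is connected and avoids $F$, so it lies in $D$. The $H$-translates of $\tau$ are equal or disjoint, and the stabiliser of $\tau$ in $H$ has finite order $m$. So $G_\tau\to H\bs G$ is at most $m$-to-one.

Now $\tau$ contains infinitely many disjoint half-trees. They give infinitely many infinite subsets of $H\bs D$ with finite edge boundary, and no $m+1$ of these have a common point. Hence $H\bs D$ contains infinitely many ends.
\end{proof}

\begin{thm}\label{talgo}
Let $G$ be hyperbolic relative to virtually polycyclic subgroups and let $H$ be relatively quasi-convex. There is an algorithm which produces finitely many triples $(P,A,E)$, with $P$ conjugate to a peripheral subgroup, and computes from the numbers $\nu(P,A,E)$ the homeomorphism type of the space of ends of the Schreier graph of $(G,H)$.
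\end{thm}

\begin{proof}
Apply Proposition \ref{pdata}. If there is no peripheral subgroup, decide whether $G$ is virtually cyclic \cite{Ger99,DGr08}. If $G$ is virtually cyclic or peripheral, conclude by Lemma \ref{lpoly}. Otherwise compute a core $Y$ by Proposition \ref{pcore}; this is the only use of relative quasi-convexity. Run the procedure of Theorem \ref{tmodulus}. In parallel, search through the presentations of $G$ for a non-trivial splitting over a finite group, as in \cite[\S5]{DGr08}. Exactly one of the two searches stops.

Suppose that a splitting is found. Then $G$ has infinitely many ends, and by Lemma \ref{lcantor} we need only decide whether $H$ has finite index. It does not if some $A_i$ has infinite index in $G_{p_i}$. Otherwise $W=Y\cap G$ lies within a computable distance of $H$, so we can decide whether $\Sigma_{\kappa+20\delta}(Y)$ is empty. If it is, $G$ lies in a bounded neighbourhood of $H$ and the index is finite. If not, $\Omega(Y)\neq\emptyset$ and the index is infinite.

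Suppose now that $G$ is one-ended. Compute $r$, $R$ and the identification \eqref{emodel}. By Lemma \ref{lfinite}, we can find the finite components of $(H\bs\Sigma)\setminus F_0$ adjacent to $F_0$. Let $F$ be their union with $F_0$. Every vertex outside $F$ and adjacent to it lies in an infinite component of $(H\bs\Sigma)\setminus F$, which has a single colour. So $\sim$ is generated by identifying the colours of the outside neighbours of each component of $F$. It is therefore computable.

The finite components of $H\bs\Sigma$ that meet $F_0$ are the components of $F$ without outside neighbours. The other ones are the finite components of \eqref{emodel} not adjacent to $F_0$. Lemma \ref{lfinite} also lists the finite components of $A_i\bs\Sigma_r(B_i)$ that meet $F_i$, and those of the complement of $F_i$ that are adjacent to $F_i$. Thus $\mathcal F$ is obtained from the set of finite components of the graphs $A_i\bs\Sigma_r(B_i)$ by finitely many known additions and deletions. By \eqref{ecount}, the $i$-th graph has
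\[
\nu_i=\textstyle\sum_j\nu(G_{p_i},A_i,E_{ij})
\]
finite components, where the $E_{ij}$ are stabilisers of components of $\Sigma_r(B_i)$. These are the required triples, and they give $\#\mathcal F$.

Finally, suppose $\nu_i=\infty$. Then each end of $A_i\bs L_i$ is the colour of infinitely many finite components. This is clear if there is one end. If there are two, translate a finite component in both directions by the cyclic group of Lemma \ref{lnormal}. So the limit points of $\mathcal F\sqcup(\mathcal E/{\sim})$ are the classes containing an end of some $A_i\bs L_i$ with $\nu_i=\infty$. We conclude by Theorem \ref{tends}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tcriterion} and \ref{tmain}]
Theorem \ref{talgo} shows that (3) implies (2), and (2) clearly implies (1). Assume (1), and let $P,A,E$ be given. If $A$ has finite index, count the orbits directly. If $A$ has infinite index and $E$ is finite, then $\nu=\infty$. Otherwise build $G$ by Proposition \ref{pgadget}. Compute $e(P,A)$ by Lemma \ref{lpoly} and $e(G,A)$ by (1). Corollary \ref{cgadget} then gives $\nu$. This proves Theorem \ref{tcriterion}. Theorem \ref{tmain} follows from it and Proposition \ref{ptwo}.
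\end{proof}

The obstruction is carried entirely by the cut points of the boundary.

\begin{cor}
The conclusion of Theorem \ref{tmain} holds for arbitrary virtually polycyclic peripheral subgroups, provided that $H\cap G_p$ is finite or of finite index in $G_p$ for each parabolic cut point $p$ of $\partial X$. In particular, the number of ends of $G$ is computable.
\end{cor}

\begin{proof}
We need the numbers $\nu_i$ in the one-ended case. If $A_i$ has finite index in $G_{p_i}$, this is a finite count. If $A_i$ is finite, then $\nu_i=0$ by Lemma \ref{lcomplete}. Otherwise $p_i$ is not a cut point. Then $\Sigma_r(B_i)$ is connected by Corollary \ref{ctheta}, and again $\nu_i=0$.
\end{proof}

\begin{cor}\label{cexamples}
The number $e(G,H)$ is computable from a presentation of $G$ and generators of $H$ in each of the following cases:
\begin{enumerate}
\item $G$ is any hyperbolic group and $H$ is quasi-convex;
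\item $H\leq G$ are geometrically finite groups of isometries of a rank one symmetric space of non-compact type;
\item $G$ is a limit group and $H$ is finitely generated;
\item $G$ is the fundamental group of a finite volume hyperbolic $3$-manifold and $H$ is finitely generated.
\end{enumerate}
\end{cor}

\begin{proof}
The first three cases are instances of Theorem \ref{tmain}. In (2), cusp groups are virtually nilpotent of class at most $2$, and $H$ is relatively quasi-convex by \cite{Hru10}. In (3), $G$ is hyperbolic relative to abelian subgroups and all its finitely generated subgroups are relatively quasi-convex \cite{Dah03}.

In (4), the tameness theorem \cite{Ago04,CG06} and the covering theorem \cite{Can96} show that $H$ is geometrically finite or a virtual fibre. In the second case, there are a normal subgroup $N$ of finite index in $G$ and a surjection $\varphi\colon N\to\Z$ with kernel $H\cap N$. Such a pair can be found by search. Indeed, generators of $H\cap N$ are computable. It suffices to check that $\varphi$ kills them, and to exhibit $u\in N$ with $\varphi(u)=1$ which normalises $H\cap N$ and generates $N$ together with it. Run this search in parallel with the algorithm of Theorem \ref{tmain}, whose answer is correct whenever it finds a core. If $(N,\varphi)$ is found, Lemma \ref{lnormal} gives $e(G,H)$.
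\end{proof}

\end{document}
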